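\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A maximum principle for the tunneling exponent in QFT, exact from thin to thick walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A false vacuum decays at a rate proportional to $e^{-B}$, where $B$ is the action of the bounce. Trial bounces and trial tunneling potentials bound $B$ only from above, so they do not control their own error. We derive the complementary principle: in any dimension $d\ge3$ and for any number of fields, each positive trial function on field space gives a lower bound on $B$ as a one-dimensional integral. The Sobolev and thin-wall lower bounds are special cases. For a class of single-field potentials that contains every metastable quartic potential in $d=3,4$, we prove that the best such bound equals $B$. For the tilted double well we obtain explicit upper and lower bounds at every tilt. Their ratio tends to one in the thin-wall limit and is below $1.007$ at the spinodal.
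\end{abstract}
\maketitle

{\it Introduction:}
The lifetime of a metastable vacuum is fixed, to exponential accuracy, by the Euclidean action $B$ of the bounce \cite{Coleman,Callan}. The same quantity in three dimensions governs thermal nucleation. To show that a vacuum decays quickly one needs an upper bound on $B$. To show that it survives one needs a lower bound.

Consider real scalar fields $\varphi$ in $d\ge3$ Euclidean dimensions, with
\begin{equation}
S=\tfrac12T+V,\qquad T=\int d^dx\,|\partial\varphi|^2,\qquad V=\int d^dx\,U(\varphi).
\end{equation}
We take $U$ of class $C^2$, with a nondegenerate local minimum at $\varphi=0$ and $U(0)=0$. A bounce is a nonconstant solution of
\begin{equation}
\ddot\varphi+\frac{d-1}{\rho}\dot\varphi=\nabla U(\varphi),\qquad \dot\varphi(0)=0,\qquad \varphi(\infty)=0,
\label{eom}
\end{equation}
where dots denote derivatives in the radius $\rho$. Solutions of least action are known to have this $O(d)$ symmetry \cite{CGM,BJM,Blum}. A bounce decays exponentially and obeys the scaling identity $(d-2)T+2dV=0$. Its action therefore equals $T/d$, and no dilation of it has a larger action. For one field, under growth conditions satisfied by the double well studied below, a monotone bounce of least action exists, and in $d=4$ \cite{CGM,BL}
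\begin{equation}
B=\min_{V<0}\frac{T^2}{16|V|}.
\label{upper}
\end{equation}

Every trial profile thus gives an upper bound \cite{Dasgupta}, as does every trial tunneling potential in Espinosa's formulation \cite{Espinosa}. Flores-Hidalgo \cite{FH} recently applied a stretched exponential profile to the tilted double well. He found a $1.5\%$ excess over the numerical action at one thick-wall point, and a growing excess toward the thin-wall limit. For the same model there are accurate fits \cite{Adams,Sarid} and high-order thin-wall expansions \cite{Ivanov,Matteini,Nemevsek}. The accuracy of all these estimates is assessed by comparison with numerical solutions.

Lower bounds have been studied in Refs.~\cite{Wipf,Aravind,ST,Brown}. In $d=4$, Sato and Takimoto \cite{ST} showed that $B\ge24/\lambda_{\rm cr}$, with $\lambda_{\rm cr}=\sup(-4U/|\varphi|^4)$. The sharp Sobolev inequality raises the constant $24$ to $8\pi^2/3$. Brown \cite{Brown} showed that the thin-wall formula, with a suitable tension, is also a lower bound. These bounds contain nothing to optimize, and between their limiting regimes they are weak. At the benchmark point of Ref.~\cite{FH}, the best of the three is less than $40\%$ of $B$.

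In this letter we give a variational principle for lower bounds and prove that it is exact for the standard potentials. The underlying argument is the mass transport proof of Sobolev inequalities of Cordero-Erausquin, Nazaret and Villani \cite{CNV}. Its closest relatives are the duality for ground states of Agueh, Ghoussoub and Kang \cite{AGK} and the convex Sobolev inequality of Bolley {\it et al.} \cite[Theorem 1]{Bolley}, which builds on Ref.~\cite{BobLed}. Our Theorem 1 is a radial version of the latter inequality, applied to an arbitrary function of the fields. The new points are the use of that function as the variational unknown, the identification of the optimal one with the tunneling potential, and the proof that no gap remains.
\\

{\it The method:}
Let $K$ be a closed region of field space that contains the range of the bounce. It may be the whole space. A {\it trial function} is a $C^1$ function $P$ on $K$ with $P(0)=0$, $\nabla P(0)=0$ and $P>0$ elsewhere. With $\nu=d/(d-1)$, define
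\begin{equation}
\mu(R)=\sup_{\varphi\in K\setminus\{0\}}\frac{\frac12R^2|\nabla P|^2-U}{P^{\nu}},\qquad
D[P]=(d-1)^{d-1}\int\frac{d^dR}{\mu(R)^{d-1}}.
\label{dual}
\end{equation}
The integrand depends only on the radius $R$, and is zero where $\mu=\infty$. No differential equation has to be solved to compute $D$.

\medskip
\noindent{\bf Theorem 1.} {\it For any number of fields, every bounce with values in $K$ satisfies $S\ge D[P]$ for every trial function $P$.}

\medskip
\noindent{\it Proof.} The bounce has $V<0$, so $U<0$ somewhere in $K$ and $\mu(0)>0$. The function $\mu$ is a supremum of nondecreasing affine functions of $R^2$. If $\mu=\infty$ for all $R>0$, there is nothing to prove. Otherwise choose $R_1>0$ with $\mu(R_1)<\infty$. Then $\mu$ is positive and continuous on $[0,R_1]$. Put $h=[(d-1)/\mu]^d$.

Dilate the bounce until $\int d^dx\,P(\varphi)^\nu=\int_{R<R_1}d^dR\,h$. This cannot raise the action, so it suffices to bound the action of the dilated configuration. Define $R(\rho)\le R_1$ by
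\begin{equation}
\int_0^{R(\rho)}h(r)\,r^{d-1}dr=\int_0^\rho P(\varphi(r))^\nu\,r^{d-1}dr.
\label{map}
\end{equation}
Then $\dot R\ge0$ and $\dot R\,(R/\rho)^{d-1}=P^\nu/h(R)$. The definition of $\mu$ and the Cauchy--Schwarz inequality give
\begin{equation}
\tfrac12|\dot\varphi|^2+U\ \ge\ \tfrac12|\dot\varphi|^2+\tfrac12R^2|\nabla P|^2-\mu(R)P^\nu\ \ge\ -R\dot P-\mu(R)P^\nu .
\end{equation}
We integrate over space and integrate the term $-R\dot P$ by parts. There are no boundary terms, since $R$ is bounded and $P$ decays exponentially. The arithmetic--geometric mean inequality gives
\begin{equation}
P\Big(\dot R+(d-1)\frac R\rho\Big)\ \ge\ d\,P\,\Big(\frac{P^\nu}{h}\Big)^{1/d}=\frac{d}{d-1}\,\mu(R)P^\nu,
\end{equation}
where we used $1+\nu/d=\nu$. Changing variables with Eq.~(\ref{map}),
\begin{equation}
S\ \ge\ \frac1{d-1}\int d^dx\,\mu(R)P^\nu=\frac1{d-1}\int_{R<R_1}d^dR\,\mu h=(d-1)^{d-1}\int_{R<R_1}\frac{d^dR}{\mu^{d-1}}.
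\end{equation}
Letting $R_1$ increase through the range where $\mu$ is finite completes the proof. \hfill$\square$

\medskip
In four dimensions it is convenient to write $P=Z^3$ and $y=9R^2/2$. Then
\begin{equation}
B\ \ge\ D=\frac{4\pi^2}{3}\int_0^\infty\frac{y\,dy}{m(y)^3},\qquad
m(y)=\sup_\varphi\Big[y|\nabla Z|^2-\frac{U}{Z^4}\Big].
\label{four}
\end{equation}
Two choices recover the earlier bounds.

(i) For $Z=|\varphi|$ we have $m=y+\lambda_{\rm cr}/4$. This gives the Sobolev bound $D=8\pi^2/(3\lambda_{\rm cr})$.

(ii) For one field and one barrier, take $P=\int_0^\varphi\sqrt{2\max(U,0)}\,d\varphi$. Let $\sigma$ be the constant value of $P$ beyond the barrier, and $\Delta U$ the depth of the true vacuum. For $R\le1$ we have $\mu=\Delta U/\sigma^{4/3}$. Hence $D\ge27\pi^2\sigma^4/(2\Delta U^3)$, which is Brown's bound.

We now show that the best trial function loses nothing. Put $\theta=(d-2)/(2d)$.

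\medskip
\noindent{\bf Theorem 2.} {\it Consider one field and $K=[0,b]$, with $b\le\infty$. Suppose that $U>0$ on $(0,a)$, that $U<0$ on $(a,b)$, and that $|U|^\theta$ is concave on each of these intervals. If $\varphi_b$ is a decreasing bounce with values in $K$, then}
\begin{equation}
S[\varphi_b]=\max_P D[P].
\label{exact}
\end{equation}
{\it On the range of the bounce, a maximizer is $P=-V_t/(d-1)$, where $V_t=U-\frac12\dot\varphi_b^2$ is the tunneling potential.}

\medskip
\noindent{\it Proof.} By Theorem 1 it suffices to find one $P$ with $D[P]=S[\varphi_b]$. Let $\varphi_0=\varphi_b(0)$. For $\rho>0$ we have $\dot\varphi_b<0$, since otherwise $\dot\varphi_b$ and $\ddot\varphi_b$ would vanish together and the solution would be constant. We may therefore regard $\rho$ and $P=(\frac12\dot\varphi_b^2-U)/(d-1)$ as functions of $\varphi\in(0,\varphi_0]$. Primes denote $\varphi$ derivatives. Equation~(\ref{eom}) gives
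\begin{equation}
P'=-\dot\varphi_b/\rho>0,\qquad (\rho^2)'=-2/P',\qquad P(0)=P'(0)=0.
\label{Pprime}
\end{equation}
At $\varphi_0$ we have $P=-U/(d-1)$ and $P'=-U'/d$. In particular $\varphi_0>a$.

Set $A=P'^2/P^\nu$ and $C=-U/P^\nu$, so that $\mu(R)=\sup(\frac12R^2A+C)$. The definition of $P$ gives the first of the identities
\begin{equation}
\tfrac12\rho^2A+C=(d-1)P^{1-\nu},\qquad \tfrac12\rho^2A'+C'=0.
\label{ids}
\end{equation}
The second follows by differentiating the first and using Eq.~(\ref{Pprime}).

The main step is to show that $A'\le0$. Put
\begin{equation}
Z=P^{\theta\nu},\qquad u=|U|^\theta,\qquad W=u'Z-uZ'.
\end{equation}
Since $\theta\nu=1-\nu/2$, we have $Z'=\theta\nu\sqrt A$. We also have $|C|=(u/Z)^{1/\theta}$. Suppose that $A'>0$ at a point other than $a$. There $Z''>0$, and the concavity of $u$ gives $W'=u''Z-uZ''<0$. By Eq.~(\ref{ids}), $A'>0$ is equivalent to $C'<0$. There are two cases.

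On $(a,\varphi_0)$, $C'<0$ means $W<0$. Once $W$ is negative it keeps decreasing, so $W(\varphi_0)<0$. But the values of $P$ and $P'$ at $\varphi_0$ give $Z'/Z=\theta U'/U=u'/u$, that is, $W(\varphi_0)=0$. This is a contradiction.

On $(0,a)$, $C'<0$ means $W>0$. If $W$ is positive at one point, it is then positive at all smaller $\varphi$. Near $0$, the ratio $u/Z$ is therefore increasing, hence bounded, and $Z$ is convex, hence $Z=O(\varphi)$. But $u$ behaves as $\varphi^{2\theta}$ with $2\theta<1$, so $u/Z$ is unbounded. This is again a contradiction.

Thus $A'\le0$ on $(0,\varphi_0)$. By Eq.~(\ref{ids}),
\begin{equation}
\big(\tfrac12R^2A+C\big)'=\tfrac12(R^2-\rho^2)A'.
\end{equation}
This is nonnegative for $\varphi<\varphi_b(R)$ and nonpositive for $\varphi>\varphi_b(R)$. The maximum over $(0,\varphi_0]$ is therefore attained at $\varphi_b(R)$.

Beyond $\varphi_0$ we continue $Z$ along its tangent line, which keeps $A$ constant. Since $u$ is concave and $W(\varphi_0)=0$, we have $u/Z\le u(\varphi_0)/Z(\varphi_0)$ there. Hence $C\le C(\varphi_0)$, and the supremum is unchanged.

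It follows from Eq.~(\ref{ids}) that $\mu(R)=(d-1)P(\varphi_b(R))^{-1/(d-1)}$. Integrating by parts and using Eq.~(\ref{Pprime}),
\begin{equation}
D[P]=\int d^dx\,P=-\frac1d\int d^dx\,\rho\dot P=\frac Td=S[\varphi_b].
\end{equation}
\hfill$\square$

\medskip
The concavity hypothesis is equivalent to $(U/U')'\ge\theta$. This is the condition under which Pucci and Serrin proved uniqueness of the radial ground state \cite{PS}. It holds for every polynomial of degree $n\le1/\theta$ whose roots $r_i$ are all real, because
\begin{equation}
\frac{u''}{u}=\theta^2\Big(\sum_i\frac1{\varphi-r_i}\Big)^2-\theta\sum_i\frac1{(\varphi-r_i)^2}\le0
\end{equation}
by the Cauchy--Schwarz inequality. A cubic or quartic potential with a false vacuum has a double root at $0$ and changes sign elsewhere, so all its roots are real. Since $1/\theta=4$ for $d=4$ and $1/\theta=6$ for $d=3$, Theorem 2 covers all these potentials in both dimensions, for any wall thickness.

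A trial function also supplies a trial profile, and the gap between the two resulting bounds is of second order. Take one field in $d=4$, with Eq.~(\ref{upper}) valid. Suppose that the supremum in Eq.~(\ref{four}) is attained along a $C^1$ curve $\varphi=\Phi(y)$ that tends to $0$, with $Z'(\Phi)\ne0$ and $\int y\,m\,Z(\Phi)^4dy<\infty$. Define
\begin{equation}
\xi(y)=-\frac{d\ln Z(\Phi)}{d\ln m}.
\end{equation}
For the maximizer of Theorem 2 we have $m\propto1/Z$, so $\xi=1$.

\medskip
\noindent{\bf Proposition 3.} {\it If the values of $\xi$ lie in a compact subset of $(3/4,\infty)$, then}
\begin{equation}
0\ \le\ \frac BD-1\ \le\ \sup_y\frac{(\xi-1)^2(\xi^2+2\xi+3)}{4\xi-3}.
\end{equation}

\noindent{\it Proof.} The convex function $m$ has derivative $dm/dy=Z'(\Phi)^2$. Put $\eta=mZ(\Phi)$ and $d\omega=y^2m^{-4}dm$. Then $d\ln\eta=(1-\xi)\,d\ln m$. Integration by parts gives
\begin{equation}
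D=2\pi^2\int d\omega,\qquad \int\frac{y\,\eta^4}{m^3}\,dy=\frac12\int\eta^4(4\xi-1)\,d\omega.
\end{equation}
The boundary terms vanish along a sequence $y\to\infty$, because the integrals on the left converge.

For the profile $\varphi=\Phi(\rho^2)$ we have $(d\Phi/dy)^2=\xi^2\eta^2m^{-4}\,dm/dy$ and $-U=Z^4(m-y\,dm/dy)$. Therefore
\begin{equation}
T=4\pi^2\int\xi^2\eta^2d\omega,\qquad -V=\frac{\pi^2}2\int\eta^4(4\xi-3)\,d\omega.
\end{equation}
Equation~(\ref{upper}) and the Cauchy--Schwarz inequality give
\begin{equation}
B\le D\,\frac{\int\xi^4\eta^4d\omega}{\int(4\xi-3)\eta^4d\omega}.
\end{equation}
The claim follows from $\xi^4-(4\xi-3)=(\xi-1)^2(\xi^2+2\xi+3)$. \hfill$\square$

\medskip
We now apply the principle to the model of Ref.~\cite{FH},
\begin{equation}
U=(\varphi^2-1)^2+\epsilon\varphi+U_0,\qquad 0<\epsilon<(2/\sqrt3)^3,\qquad d=4.
\end{equation}
Let $\varphi_-<\varphi_{\rm top}<\varphi_+$ be the critical points of $U$, where $\varphi_+$ is the false vacuum. Define
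\begin{equation}
\chi=\frac{\varphi_+-\varphi}{\varphi_+-\varphi_-},\qquad t=\frac{\varphi_+-\varphi_{\rm top}}{\varphi_+-\varphi_-},\qquad
\kappa=\frac{9t}{2(1+t)^2}=\frac{3\varphi_+^2-1}{2\varphi_+^2}.
\end{equation}
After a rescaling of the coordinates, $B$ is one quarter of the bounce action of
\begin{equation}
U_t=\tfrac12t\chi^2-\tfrac13(1+t)\chi^3+\tfrac14\chi^4.
\end{equation}
The thin-wall limit is $t\to1/2$, $\kappa\to1$, and the spinodal is $t,\kappa\to0$. Since $U_t'<0$ for $\chi<0$ and $U_t'>0$ for $\chi>1$, a bounce can have neither a negative minimum nor a maximum above $1$. We may thus take $K=[0,1]$.

For the lower bound we choose
\begin{equation}
Z=\chi^pw^q,\qquad w=1-p\chi,\qquad q=1-p,\qquad \frac3{4+t}\le p<1.
\end{equation}
We use the abbreviations
\begin{equation}
k=6p-4,\qquad \ell=\ell_0-\ell_1\chi,\qquad \ell_0=(2p-1)t,\qquad \ell_1=\frac{p(4+t)}3-1.
\end{equation}
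Here $k>0$, $\ell_0>0$ and $\ell_1\ge0$. Differentiation gives
\begin{equation}
Z'=\frac{p(1-\chi)Z}{\chi w},\qquad Z''=-\frac{pqZ}{(\chi w)^2},\qquad \Big(-\frac{U_t}{Z^4}\Big)'=\frac{\chi(1-\chi)\ell}{wZ^4},
\end{equation}
so that
\begin{equation}
\Big(yZ'^2-\frac{U_t}{Z^4}\Big)'=2Z'Z''\,(y-Y),\qquad Y(\chi)=\frac{\ell}{2p^2q}\Big(\frac w\chi\Big)^k.
\end{equation}
The function $Y$ decreases from $+\infty$ on $(0,\chi_0)$, where $\chi_0=\min(1,\ell_0/\ell_1)$, and is negative beyond $\chi_0$. Since $Z'Z''<0$ on $(0,1)$, the supremum in Eq.~(\ref{four}) is attained where $Y(\chi)=y$, or at $\chi=1$ if $y\le Y(1)$. In the first case
\begin{equation}
m=\frac{\chi^2N}{Z^4},\qquad N(\chi)=\frac{\ell(1-\chi)^2}{2q}-\frac t2+\frac{1+t}3\chi-\frac{\chi^2}4,
\end{equation}
and in the second $m=N(1)/q^{4q}$, with $N(1)=(1-2t)/12$. On substituting into Eq.~(\ref{four}), all noninteger powers cancel. For every $\epsilon$ we obtain
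\begin{equation}
B\ \ge\ L(t,p)=\frac{\pi^2}{12p^4q^2}\left[\int_0^{\chi_0}\frac{\ell\,(\ell_1\chi w+k\ell)\,\chi w^3}{N^3}\,d\chi+\frac{q^4\max(\ell_0-\ell_1,0)^2}{2N(1)^3}\right].
\label{L}
\end{equation}

For the upper bound we optimize the amplitude of the profile in Eq.~(\ref{upper}). With $I_j=\int d^4x\,\chi^j$, this gives
\begin{equation}
\frac\kappa B=\sup_{\chi\ge0}\frac{16\,(I_3^2/I_2-\kappa I_4)}{T^2}.
\label{convex}
\end{equation}
In particular, $\kappa/B$ is convex in $\kappa$. We take $\chi=(1+\rho^{2/s})^{-\gamma}$ with $\gamma>s>0$, for which
\begin{equation}
T=\frac{4\pi^2\gamma^2}{s}\,\frac{\Gamma(2+s)\Gamma(2\gamma-s)}{\Gamma(2\gamma+2)},\qquad
I_j=\pi^2s\,\frac{\Gamma(2s)\Gamma(j\gamma-2s)}{\Gamma(j\gamma)}.
\label{moments}
\end{equation}
After a dilation, the limit $\gamma\to\infty$ is the stretched exponential of Ref.~\cite{FH}, with exponent $\beta=2/s$. The optimized bound is therefore never worse than the one found there. We evaluate the two bounds in three regimes. All numbers below follow by arithmetic from the displayed expressions.

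(a) {\it Thin walls.} Take $p=3/(4+t)$, so that $\ell_1=0$. As $t\to1/2$, the last term of Eq.~(\ref{L}) alone behaves as
\begin{equation}
\frac{9\pi^2}{8(1-2t)^3}\simeq\frac{\pi^2}{24(1-\kappa)^3}.
\end{equation}
For the upper bound take $\gamma=1$. Then $I_3=(1-s)I_2$ and $I_4=(1-2s/3)I_3$. For small $s$ we have $I_2\simeq\pi^2/2$ and $T\simeq2\pi^2/(3s)$. The choice $s=2(1-\kappa)$ gives $\pi^2/[24(1-\kappa)^3]$ again, so both bounds are asymptotically exact.

For $\gamma=\infty$, the same expansion of Eq.~(\ref{convex}) gives the upper bound $\pi^2/\{8s^2[1-\kappa-2s\ln(9/8)]\}$. Its minimum over $s$ exceeds $B$ by the factor $81\ln^2(9/8)\simeq1.124$. This quantifies the loss of accuracy noted in Ref.~\cite{FH}.

(b) {\it The spinodal.} Take $p=15/19$ and put $\chi=\chi_0z$. As $t\to0$,
\begin{equation}
\frac{\chi_0}t\to11,\qquad \frac\ell t\to\frac{11}{19}(1-z),\qquad \frac Nt\to\frac{21+55z}{24}.
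\end{equation}
The integral in Eq.~(\ref{L}) reduces to
\begin{equation}
\int_0^1\frac{z(1-z)(14+5z)}{(21+55z)^3}\,dz=\frac1{11\cdot55^3}\Big(\frac{2695}{24}-36\ln\frac{76}{21}\Big),
\end{equation}
and we find
\begin{equation}
\frac Lt\to\frac{38^3\pi^2}{9\cdot5^7}\Big(\frac{2695}{24}-36\ln\frac{76}{21}\Big)>50.82.
\end{equation}
For the upper bound take $s=1$ and $\gamma=3$. Then $T=12\pi^2/35$, $I_2=\pi^2/20$ and $I_3=\pi^2/56$, and the bound on $B/t$ tends to $648\pi^2/125$. For all sufficiently small $t$, therefore,
\begin{equation}
50.82<B/t<51.17.
\label{spinodal}
\end{equation}

(c) {\it The benchmark $\epsilon=1.4$.} Here $0.519244<\kappa<0.519245$. For $s=3/4$ and $\gamma=4$, Eq.~(\ref{moments}) gives
\begin{equation}
(T,I_2,I_3,I_4)/\pi^2=(0.436982,\ 0.0379660,\ 0.0188707,\ 0.0117375),
\end{equation}
and hence $B<18.62$.

For the lower bound we first use the nearby point $\epsilon=480/343$, where $\varphi_+=5/7$, $t=2/13$ and $\kappa=0.52$. With $p=3/4$ we have $\ell=(2-\chi)/26$ and $N=(1+\delta)/13$, where $\delta=\frac34\chi^2-\chi^3$. Thus
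\begin{equation}
L=\frac{3328\pi^2}{243}\left[\int_0^1\frac{g\,d\chi}{(1+\delta)^3}+\frac1{216}\right],\qquad
g=\chi\big(2-2\chi^2+\tfrac34\chi^3\big)\big(1-\tfrac34\chi\big)^3\ge0.
\end{equation}
We use $(1+\delta)^{-3}\ge1-3\delta+6\delta^2-10\delta^3$, which holds for $\delta>-1$. To seven decimals, the polynomial integrals $\int_0^1g\,\delta^n d\chi$ for $n=0,1,2,3$ are
\begin{equation}
0.1430385,\qquad 0.0045315,\qquad 0.0003360,\qquad 0.0000000.
\end{equation}
They give $L>18.394$.

Now $\kappa/B$ is convex. It is below $0.52/18.394$ at $\kappa=0.52$, and by Eq.~(\ref{spinodal}) it is at most $4.5/50.82$ as $\kappa\to0$. The chord between these values gives $\kappa/B<0.028358$ at $\epsilon=1.4$. We conclude that
\begin{equation}
18.31<B<18.62\qquad(\epsilon=1.4).
\label{bench}
\end{equation}
At this point the Sato--Takimoto bound is $6.5$, the Sobolev bound is $7.1$, and Brown's bound is below $0.01$.

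The closed formula of Ref.~\cite{FH}, evaluated at its optimum $\beta=2.1$, gives $18.9$. The variational value quoted in that paper, $56.7$, is three times this, so its quoted numbers appear to carry an overall factor of three. Its numerical value $55.8$ then corresponds to $18.6$, in agreement with Eq.~(\ref{bench}).
\\

{\it Conclusions:}
The bounce action is known to be the minimum of a functional of the tunneling potential. We have shown that, for the potentials of Theorem 2, it is also the maximum of a second functional of the same variable. A variational calculation can therefore bound its own error. For the tilted double well, Eqs.~(\ref{L})--(\ref{moments}) enclose $B$ at every tilt. With one adjustable exponent in the lower bound, the relative width of the enclosure tends to zero for thin walls, is $0.7\%$ at the spinodal, and is $1.7\%$ at $\epsilon=1.4$. Numerical solutions give more digits, but these intervals are rigorous. We have not proved a width for these simple trial functions that holds uniformly in $\epsilon$.

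Theorem 1 applies unchanged to thermal nucleation and to models with many fields. There it bounds the action of all bounces at once, without knowledge of the tunneling path. Whether the bound is attained for general multi-field potentials, and whether it extends to decay with gravity, remain open.

\end{document}
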